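\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newcommand\mc{\mathcal}
\newcommand\mb{\mathbb}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{Id}

\begin{document}

\begin{frontmatter}

\title{A short proof of the structure theorems for two-root Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Riemannian manifold is two-root if each of its reduced Jacobi operators has exactly two eigenvalues.
Andreji\'c determined the two-root curvature tensors with a simple root, and derived structure equations for two-root manifolds of dimension $n\equiv2\pmod 4$.
We give a short proof of both results, based on a critical point argument and on division by a linear form.
The algebraic theorem is extended to dimension four.
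A complete non-Osserman example answers Andreji\'c's existence question and shows that one smoothness assertion in the original statement must be restricted.
\end{abstract}

\end{frontmatter}

\section{Introduction}

In a two-point homogeneous space any unit tangent vector can be moved to any other by an isometry.
The spectrum of the Jacobi operator is therefore the same for all unit vectors, and a manifold with this spectral property is called Osserman.
The conjecture that such manifolds are locally two-point homogeneous \cite{O} has been studied, since the work of Chi \cite{Ch}, in two stages.
One first finds the possible curvature tensors at a point, and then applies the second Bianchi identity.

Andreji\'c \cite{A} proposed fixing only the number of eigenvalues, and called a manifold two-root if this number is always two.
That paper excludes odd dimensions and shows that one root is simple when $n\equiv2\pmod4$.
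Its main results are the description of the two-root curvature tensors with a simple root for $n>4$, and the differential equations which these satisfy on a manifold.
The proof studies the sets where the roots are extremal, factorizes the entries of the Jacobi matrix, builds an adapted basis by induction, and computes the full Ricci identity for the resulting endomorphism.

The closest earlier result is due to Schmidt, Shankar and Spatzier \cite[Theorem C]{SSS}.
They obtain the same normal form under the assumption that the multiple root does not depend on the direction.
Their proof rests on the Hangan--Lutz classification of totally geodesic hyperplane fields on spheres, and through it on the fundamental theorem of projective geometry.

The proof below uses no result of either paper.
We show that the root of larger multiplicity is always constant by comparing its minimum with its maximum (Theorem \ref{const}).
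A single division by a linear form then produces the normal form (Theorem \ref{alg}).
The structure equations follow from the same division, one cyclic sum, and one scalar component of the Ricci identity (Theorem \ref{geo}).
As in \cite{A}, a classical theorem on spheres serves only to pass from the dimension to the multiplicities (Theorem \ref{top}).

Several ingredients are borrowed.
The first variation of an eigenvalue is familiar from work on the Raki\'c duality principle \cite{R,NR}.
The rotation and connectedness argument in Section \ref{s3}, the use of minors of order two, the component of the Bianchi identity that we choose, and the appeal to the Ricci identity all occur in \cite{A}.

One assertion of \cite{A} needs a correction.
The functions $\nu_i$ in the normal form are said there to be smooth near every point, but we give an example with a point where they cannot be chosen differentiable.
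We prove that they and the adapted frame can be chosen smooth near each point of an open dense set, and that the equation for $d\nu_i$ holds wherever the $\nu_i$ are differentiable.
All the other assertions are proved at every point.
The example is not Osserman, so it also answers the question left open at the end of \cite{A}.

\section{Preliminaries}

Throughout, $n\geq3$, and $R$ is either an algebraic curvature tensor on a Euclidean space $(\mc V,g)$ of dimension $n$, or the curvature tensor of a connected Riemannian $n$-manifold $(M,g)$.
Our conventions are
\[
\mc R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]},\qquad R(X,Y,Z,W)=g(\mc R(X,Y)Z,W),\qquad \mc J_XY=\mc R(Y,X)X .
\]
Recall that $R$ is determined by the values $R(X,Y,Y,X)=g(\mc J_XY,Y)=g(\mc J_YX,X)$.

We call $R$ two-root if, for every unit $X$, the restriction of $\mc J_X$ to $X^\perp$ has exactly two distinct eigenvalues.
These roots never cross, so their multiplicities are constant, and the roots and their eigenspaces depend smoothly on $X$ in the unit sphere or the unit tangent bundle \cite[Chapter II]{K}.
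We denote the roots by $\kappa(X)$ and $\tau(X)$, and their multiplicities by $p\geq q$, where $p+q=n-1$.
We say that there is a simple root if $q=1$.

For a skew-adjoint endomorphism $P$ write $\omega_{XY}=\omega(X,Y)=g(PX,Y)$.
The formulas
\begin{align*}
R^1(X,Y,Z,W)&=g(Y,Z)g(X,W)-g(X,Z)g(Y,W),\\
R^P(X,Y,Z,W)&=\omega_{XZ}\omega_{YW}-\omega_{YZ}\omega_{XW}+2\omega_{XY}\omega_{ZW}
\end{align*}
define algebraic curvature tensors, and $R^P(X,Y,Y,X)=-3\omega_{XY}^2$.

We shall use twice the following fact, which is clear when $\alpha$ is taken as a coordinate.
\begin{quote}
(D)\quad A quadratic form that vanishes on the kernel of a linear form $\alpha\neq0$ is the product of $\alpha$ and a unique linear form.
\end{quote}

\section{Two-root curvature tensors}\label{s3}

Let $R$ be two-root on $\mc V$, and let $\mc M(X)\subset X^\perp$ be the eigenspace of $\kappa(X)$.
Take a critical point $X$ of $\kappa$ on the unit sphere, put $c=\kappa(X)$, and let $Y\in\mc M(X)$ be a unit vector.

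Move $X$ on the sphere with an arbitrary velocity $V\perp X$, and let $Y$ follow smoothly as a unit vector of $\mc M(X)$, with velocity $Y'\perp Y$.
Differentiation of $\kappa(X)=R(X,Y,Y,X)$ gives
\[
0=g(\mc J_YX,V)+g(\mc J_XY,Y')=g(\mc J_YX,V).
\]
So $\mc J_YX$ is a multiple of $X$, and $\mc J_YX=cX$ because $g(\mc J_YX,X)=c$.
Together with $\mc J_XY=cY$, this shows that $X_t=X\cos t+Y\sin t$ and $Y_t=Y\cos t-X\sin t$ satisfy
\[
\mc J_{X_t}Y_t=\mc R(Y,X)X_t=cY_t .
\]
Thus $c$ is a root at every $X_t$.
The two roots are continuous and never equal, so $\kappa(X_t)=c$ for all $t$.

We have shown that $\kappa=\kappa(X)$ on the unit sphere of the subspace $\mb RX\oplus\mc M(X)$.
Apply this at a minimum and at a maximum of $\kappa$.
Both subspaces have dimension $p+1>n/2$, so they share a unit vector, and the minimum equals the maximum.

\begin{theorem}\label{const}
For any two-root algebraic curvature tensor, a root of maximal multiplicity is constant on the unit sphere.
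\end{theorem}

The eigenspaces of $\tau$ form a $q$-dimensional distribution on $S^{n-1}$, with $2q\leq n-1$.
By \cite[Theorem 27.16]{St}, a sphere with such a distribution has $q$ pointwise independent tangent vector fields.
The maximal number of such fields is $0$ for odd $n$ and $1$ for $n\equiv2\pmod4$ \cite{Ad}.
This recalls the following observation of \cite{A}.

\begin{theorem}\label{top}
A two-root curvature tensor has even dimension $n$. If $n\equiv2\pmod4$, it has a simple root.
\end{theorem}

\section{Simple root}\label{s4}

Suppose that $q=1$. Since $\kappa$ is constant, we may put
\[
B_X(Y,Z)=(R-\kappa R^1)(Y,X,X,Z).
\]
This symmetric bilinear form is quadratic in $X$ and has rank one for $X\neq0$.
Fix $E\neq0$.
Then $B_X(E,E)=B_E(X,X)=\sigma\alpha(X)^2$ for a sign $\sigma=\pm1$ and a linear form $\alpha\neq0$.
The minors of order two of $B_X$ vanish, so
\begin{equation}\label{minor}
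B_X(E,Y)^2=\sigma\alpha(X)^2B_X(Y,Y).
\end{equation}
Hence the quadratic form $X\mapsto B_X(E,Y)$ vanishes on $\Ker\alpha$, and (D) gives
\begin{equation}\label{div}
B_X(E,Y)=\alpha(X)\,\omega(X,Y)
\end{equation}
with $\omega$ linear in $X$ and, by uniqueness, also in $Y$.
Cancelling $\alpha(X)^2$ in the polynomial identity \eqref{minor} leaves
\[
B_X(Y,Y)=\sigma\,\omega(X,Y)^2 .
\]

Now $\omega$ is skew because $B_X(X,X)=0$, and nondegenerate because $B_X\neq0$ for $X\neq0$.
Define $P$ by $g(PX,Y)=\omega(X,Y)$ and put $\mu=\sigma\kappa$.
Comparing the values on $(X,Y,Y,X)$, we obtain
\begin{equation}\label{form}
R=\sigma\left(\mu R^1-\tfrac13R^P\right).
\end{equation}
Like any invertible skew-adjoint endomorphism, $P$ has an orthonormal basis $(E_1,F_1,\dots,E_{n/2},F_{n/2})$ in which
\begin{equation}\label{basis}
PE_i=\sqrt{\nu_i}\,F_i,\qquad PF_i=-\sqrt{\nu_i}\,E_i,\qquad \nu_i>0 .
\end{equation}
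Conversely, \eqref{form} gives
\begin{equation}\label{jac}
\mc J_XY=\sigma\big(\mu|X|^2Y+g(PX,Y)PX\big)\qquad\text{for } Y\perp X,
\end{equation}
so for invertible $P$ the roots are $\sigma\mu$ and the simple root $\sigma(\mu+|PX|^2)$.

\begin{theorem}\label{alg}
In any dimension $n\geq3$, the two-root algebraic curvature tensors with a simple root are exactly the tensors \eqref{form}, where $\sigma=\pm1$, $\mu\in\mb R$, and $P$ is given by \eqref{basis}.
\end{theorem}

The tensor $R$ determines $\sigma$, $\mu$ and the polynomial $\omega(X,Y)^2$, and hence determines $P$ up to sign.

\section{Geometric realization}

Let $M$ be a two-root manifold of dimension $n>4$ with a simple root.
The sign $\sigma$ of $\tau-\kappa$ is constant, and $\mu$ is smooth.
Near any point choose vector fields $E,F$ with $B_E(F,F)\neq0$.
In Section \ref{s4} we may take the smooth form $\alpha=B_E(\cdot,F)/|B_E(F,F)|^{1/2}$.
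Then \eqref{div} is an injective linear system for $\omega$ with smooth coefficients, so $\omega$ and $P$ are smooth.

Put $T_V=\nabla_V\omega$.
We compute at a point, extending all vectors to fields whose covariant derivatives vanish there.
If $(A,C)$ is any of the pairs $(X,Y)$, $(Y,V)$, $(V,X)$, then \eqref{form} reads
\[
\sigma R(A,C,Y,X)=\mu R^1(A,C,Y,X)+\omega_{AC}\,\omega_{XY}.
\]
Differentiate these three identities along $V$, $X$, $Y$ respectively, and add.
The second Bianchi identity gives
\begin{equation}\label{bianchi}
\begin{aligned}
0={}&V(\mu)R^1(X,Y,Y,X)+X(\mu)R^1(Y,V,Y,X)+Y(\mu)R^1(V,X,Y,X)\\
&+\omega_{XY}\big(T_V(X,Y)+d\omega(V,X,Y)\big)+\omega_{YV}T_X(X,Y)+\omega_{VX}T_Y(X,Y),
\end{aligned}
\end{equation}
where $d\omega(V,X,Y)$ is the cyclic sum of $T_V(X,Y)$.

Given a unit $V$, choose a unit $X\perp V,PV$ and then a unit $Y\perp V,PV,X,PX$, which is possible since $n>4$.
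Then \eqref{bianchi} reduces to $V(\mu)=0$.
So $\mu$ is constant, and the first line of \eqref{bianchi} disappears.

Next let $X,Y$ be independent with $\omega_{XY}=0$.
The covectors $V\mapsto\omega_{YV}$ and $V\mapsto\omega_{VX}$ are independent, so \eqref{bianchi} forces $T_X(X,Y)=0$.
This also holds when $Y$ is a multiple of $X$.
Hence, for $X\neq0$,
\begin{equation}\label{prop}
T_X(X,Y)=\lambda_X\,\omega_{XY}\quad\text{for all }Y,\qquad\text{where}\quad \lambda_X=T_X(X,PX)/|PX|^2 .
\end{equation}
Fix $Y\neq0$ and apply (D) to the quadratic form $X\mapsto T_X(X,Y)$.
It shows that $\lambda_X$ agrees with a linear form off a hyperplane, and so everywhere by continuity.
Thus $\lambda$ is a smooth $1$-form.

By \eqref{prop} we also have $T_Y(X,Y)=\lambda_Y\omega_{XY}$, so the factor $\omega_{XY}$ cancels from the polynomial identity \eqref{bianchi}:
\[
T_V(X,Y)+d\omega(V,X,Y)+\lambda_X\omega_{YV}+\lambda_Y\omega_{VX}=0 .
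\]
The cyclic sum of this equation is
$4\,d\omega(V,X,Y)=-2(\lambda_V\omega_{XY}+\lambda_X\omega_{YV}+\lambda_Y\omega_{VX})$.
Substituting it back, we find
\begin{equation}\label{T}
2T_V(X,Y)=\lambda_V\omega_{XY}+\lambda_X\omega_{VY}+\lambda_Y\omega_{XV},
\end{equation}
or equivalently
\begin{equation}\label{nablaP}
2(\nabla_XP)Y=g(X,PY)\lambda^\sharp+\lambda_YPX+\lambda_XPY .
\end{equation}
Apply $P^{-1}$ and take the trace in $Y$.
This gives $2X(\ln\det P)=2\tr(P^{-1}\nabla_XP)=(1+1+n)\lambda_X$, that is,
\begin{equation}\label{det}
\lambda=\frac{2}{n+2}\,d\ln\det P=\frac{2}{n+2}\,d\ln(\nu_1\cdots\nu_{n/2}).
\end{equation}

In particular $\nabla\lambda$ is symmetric, so it suffices to find $(\nabla_Y\lambda)(Y)$ for $Y\neq0$.
Choose a nonzero $X\perp Y,PY$, and then $Z$ with $\omega_{YZ}=0$ and $\omega_{XZ}=1$.
We use the Ricci identity
\[
X\big(T_Y(Y,Z)\big)-Y\big(T_X(Y,Z)\big)=-\omega(\mc R(X,Y)Y,Z)-\omega(Y,\mc R(X,Y)Z).
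\]
At our point, \eqref{T} gives $T_X(Y,Z)=T_Y(X,Z)=\frac12\lambda_Y$ and $T_Y(Y,Z)=T_Y(Y,X)=0$.
Together with \eqref{form} and \eqref{jac}, this evaluates the four terms:
\begin{align*}
X\big(T_Y(Y,Z)\big)&=X(\lambda_Y\omega_{YZ})=\tfrac12\lambda_Y^2,\\
Y\big(T_X(Y,Z)\big)&=\tfrac12Y(\lambda_X\omega_{YZ}+\lambda_Y\omega_{XZ}+\lambda_Z\omega_{YX})=\tfrac12(\nabla_Y\lambda)(Y)+\tfrac14\lambda_Y^2,\\
\omega(\mc R(X,Y)Y,Z)&=\omega(\mc J_YX,Z)=\sigma\mu|Y|^2,\\
\omega(Y,\mc R(X,Y)Z)&=R(X,Y,Z,PY)=-\tfrac13\sigma|PY|^2 .
\end{align*}
Therefore $(\nabla_Y\lambda)(Y)=\frac12\lambda_Y^2+\frac23\sigma(3\mu|Y|^2-|PY|^2)$, and polarization yields
\begin{equation}\label{hess}
\nabla_X\lambda^\sharp=\tfrac12\lambda_X\lambda^\sharp+\tfrac23\sigma\,(3\mu X+P^2X).
\end{equation}

Finally, if $P^2Z=-\nu Z$, then \eqref{nablaP} gives
\begin{equation}\label{var}
-g((\nabla_XP^2)Z,Z)=2g((\nabla_XP)Z,PZ)=g(X,PZ)\lambda_{PZ}+\nu g(X,Z)\lambda_Z+\nu\lambda_X|Z|^2 .
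\end{equation}
Let $M_0$ be the set where the number of distinct eigenvalues of $P^2$ is locally constant.
It is open and dense, since this number is bounded and lower semicontinuous.
On $M_0$ the eigenvalues and eigenbundles of $P^2$ are smooth.
A smooth local frame \eqref{basis} is obtained by taking a unit section $E_i$ of an eigenbundle, putting $F_i=PE_i/\sqrt{\nu_i}$, and repeating in the orthogonal complement.
For a unit section $Z$ of $\Ker(P^2+\nu_j\id)$, the left side of \eqref{var} is $X(\nu_j)$.
Thus, for every nonzero $Z$ in this eigenspace,
\begin{equation}\label{dnu}
d(\ln\nu_j)(X)=
\begin{cases}
2\lambda_X&\text{for }X\in\Span\{Z,PZ\},\\
\lambda_X&\text{for }X\in\Span\{Z,PZ\}^\perp .
\end{cases}
\end{equation}

\begin{theorem}\label{geo}
Let $M$ be a connected two-root manifold of dimension $n>4$ with a simple root; by Theorem \ref{top}, this includes every connected two-root manifold with $n\equiv2\pmod4$.
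Near every point, $R$ has the form \eqref{form} with $\sigma$ and $\mu$ constant and $P$ smooth, invertible and skew-adjoint, and the equations \eqref{nablaP}, \eqref{det} and \eqref{hess} hold.
Near every point of the open dense set $M_0$, the frame and the positive functions $\nu_i$ in \eqref{basis} can be chosen smooth, and \eqref{dnu} holds.
\end{theorem}

The proof is complete. The remaining paragraphs explain what happens outside $M_0$.

Suppose only that the $\nu_i$ are differentiable at a point, and let $\mc W=\Ker(P^2+\nu\id)$ be an eigenspace there.
By first order perturbation theory \cite[Chapter II, \S5]{K}, the derivatives $d\nu_i(X)$ with $\nu_i=\nu$ are the eigenvalues of the quadratic form \eqref{var} on $\mc W$.
If $\dim\mc W=2$, this gives \eqref{dnu}.
If $\dim\mc W>2$, let $v$ be the projection of $\lambda^\sharp$ to $\mc W$, and put $J=P/\sqrt\nu$ on $\mc W$.
For a unit $X\in\mc W$ orthogonal to $v$ and $Jv$, the form is
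\[
\nu\big(g(X,Z)g(v,Z)+g(JX,Z)g(Jv,Z)\big),
\]
with eigenvalues $\pm\nu|v|/2$ and possibly $0$.
These $X$ make up a connected sphere, on which a linear form with finitely many values must vanish.
Hence $v=0$, the form \eqref{var} equals $\nu\lambda_X|Z|^2$ for every $X$, and \eqref{dnu} follows again.
So \emph{at any point where the $\nu_i$ are differentiable, \eqref{dnu} holds and $\lambda$ vanishes on each eigenspace of $P^2$ of dimension greater than two}.

To see that differentiability can fail, let $n\geq6$ be even.
Take an orthogonal complex structure $J$ on $\mb R^n$ and a unit vector $w\in\mb R^n$.
On the Euclidean space $\mb Re\oplus\mb R^n$, where $|e|=1$, define a skew-adjoint map $A$ and a Killing field $\xi$ by
\[
Ae=w,\qquad Ay=Jy-g(y,w)e\quad(y\in\mb R^n),\qquad \xi(x)=e+Ax .
\]
The kernel of $A$ is spanned by $u=e+Jw$, and $g(\xi,u)=1$ everywhere.
Every orbit of $\xi$ therefore crosses $u^\perp$ exactly once, transversally.
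The orbit space $M\cong\mb R^n$ carries a complete metric for which the projection is a Riemannian submersion.

Horizontal fields satisfy $g([X,Y],\xi)=-2g(AX,Y)$.
By O'Neill's formula \cite{ON}, the value $R(X,Y,Y,X)$ on $M$ is $\frac34$ of the squared length of the vertical part of $[X,Y]$.
So \eqref{form} holds with
\[
\sigma=1,\qquad\mu=0,\qquad\omega_{XY}=\sqrt3\,g(AX,Y)/|\xi|\quad\text{on }\xi^\perp .
\]
Since $u\notin\xi^\perp$, this form is nondegenerate, and $M$ is two-root.

The top power of the $2$-form $g(A\cdot,\cdot)$ is a constant multiple of $\iota_u\mathrm{vol}$, which restricts to $\pm1/|\xi|$ times the volume form of $\xi^\perp$.
Hence $\det P$ is a constant multiple of $|\xi|^{-n-2}$, and \eqref{det} gives $\lambda=-2\,d\ln|\xi|$.
At the image of the origin we get $P^2=-3\id$ and $\lambda^\sharp=2w\neq0$, so no labelling of the $\nu_i$ is differentiable there.
Moreover $\det P$ is not constant, and so neither is the simple root $|PX|^2$.
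Thus complete two-root manifolds that are not Osserman exist in every even dimension $n\geq6$.

\end{document}
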